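# One collapse is enough: two short proofs for definable forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two theorems on ideals in Shelah's *Properness without elementaricity*. The first says that a nep forcing which absolutely preserves the positivity of old Borel sets, for a definable c.c.c. ideal, preserves the positivity of all sets. The second says that a Souslin c.c.c. forcing adding a nowhere Cohen real makes the old reals meagre and does not commute with Cohen forcing. Each proof uses a single collapse over a countable model, and neither depends on the other.

## Annotated Content

**Section 0: Introduction.** We state the results, their scope and their sources.

**Section 1: Candidates and generic reals.** We fix the definitions and prove a standard lifting lemma.

**Section 2: From Borel sets to all sets.** The preservation theorem is proved by choosing the collapse to contain the given real.

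**Section 3: Who commutes with Cohen.** The second theorem follows from the product lemma and the downward absoluteness of one $\Pi^1_2$ sentence.

**Section 4: An open problem.** We record what is left when there is no chain condition.

## 0. Introduction

The abstract of Shelah [Sh] announces two theorems on ideals.

**(A)** ([Sh, §7].) Suppose that a nep forcing keeps the old part of every positive Borel set positive, for a definable c.c.c. ideal, and still does so after small forcing. Then it keeps every positive set positive. Moreover, any real generic over a suitable countable model can be kept generic.

**(B)** ([Sh, §9].) A Souslin c.c.c. forcing which adds a nowhere Cohen real does not commute with Cohen forcing, and it makes the old reals meagre.

**Thesis 0.1.** For each of these theorems it is enough to collapse part of a countable model once.

The proof of (A) in [Sh] first adjoins the given real, then collapses, and asks whether the desired condition has appeared. A negative answer is refuted by a second collapse, a rearrangement of the resulting iteration, and a reflection argument. We begin instead with the collapse, where the hypothesis gives densely many good reals at once. We then choose the collapsing filter so that the given real is one of them.

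The proof of (B) in [Sh] uses a filter on the forcing derived from the club filter, an iteration of length $\omega$, and, for meagreness, theorem (A). We use none of these.

**Scope.** We prove (B) in full. We prove (A) for c.c.c. ideals, as announced in [Sh], with arbitrary nep forcing notions. The formal statement in [Sh, §7] has three clauses and does not list the c.c.c. We prove its clause $(\alpha)$ with no chain condition. We prove clauses $(\beta)$ and $(\alpha)^+$ for c.c.c. $\mathbb Q$ and do not claim them beyond that. The original proof of these two clauses also appears to need the c.c.c.; see 2.6.

**History.** The meagre case of (A) is due to Goldstern and Shelah [Sh:f, XVIII.3.11]. The closest later work is Kellner's simplified proof [Ke], for transitive candidates and Souslin c.c.c. ideals; see also [KS]. As I recall it, that proof retains two collapses and the rearrangement. Schilhan [Sc] studies related preservation properties of idealized forcing, and I borrow his term "pseudo-generic".

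The auxiliary model $M$ in §2 and the final use of nep come from [Sh], which also factors a collapse through $\mathbb Q$. Such factoring goes back to Solovay [So].

For (B), Lemma 3.3 is a form of Shelah's observation that there are conditions "strong" on a countable model. Zapletal [Za, 6.6] treats (B) for definable ideals, and [FZ] quotes that version under large cardinals. I have not compared §3 with the text of [Za].

**Notation.** As in [Sh], stronger conditions are larger. Borel sets are identified with their codes and reinterpreted in extensions, and $B^V=B\cap V$. We use the following textbook facts (see [J]).

- *Product lemma.* If $F$ is generic over $M$, and $h$ is generic over $M[F]$ for a forcing in $M$, then $F$ is generic over $M[h]$.
- *Quotients.* If an $\mathbb S$-extension of $N$ contains a filter $G_0$ generic over $N$, then it is a generic extension of $N[G_0]$ by a suborder of $\mathbb S$.
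- $\Pi^1_1$ sentences are absolute for transitive models, so $\Pi^1_2$ sentences pass down to them. By Shoenfield's theorem, $\Pi^1_2$ sentences also pass up to generic extensions.

## 1. Candidates and generic reals

Forcing notions are given by definitions. A *candidate* is a countable model of a fixed weak set theory $\mathrm{ZFC}^*$ which interprets the parameters of these definitions. We allow the general candidates of [Sh, §1], but the reader may think of transitive models and real parameters. As in [Sh], generic extensions of a candidate are computed inside it, and those considered below are again candidates.

**Definition 1.1.** $\mathbb P$ is *nep* if:

(a) membership in $\mathbb P$ and its order are upward absolute from candidates;

(b) for every candidate $N$ and $p\in\mathbb P^N$, some $q\ge p$ is *$N$-generic*, that is, forces that $\dot G\cap\mathbb P^N$ is generic over $N$.

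We write $N[G]$ for $N[G\cap\mathbb P^N]$.

**Definition 1.2.** Fix a forcing $\mathbb Q$ and a hereditarily countable $\mathbb Q$-name $\dot\eta$ for a real, belonging to all candidates.

1. $I$ is the $\sigma$-ideal of Borel sets $A$ such that $\Vdash_{\mathbb Q}\dot\eta\notin A$. The other Borel sets are *positive*.
2. $X\in I^{\rm ex}$ if $X$ is covered by a member of $I$.
3. $X\in I^{\rm dx}$ if densely many $r\in\mathbb Q$ force $\dot\eta\notin A$ for some Borel $A\supseteq X$.
4. $\mathbb P$ is *$I$-preserving* if $\Vdash_{\mathbb P}B^V\notin I^{\rm ex}$ for every positive Borel set $B$.
5. A real is *generic over $N$* if it equals $\dot\eta[H]$ for some $H\subseteq\mathbb Q^N$ generic over $N$. The set of those for which $H$ can be chosen to contain $r$ is $\mathrm{Gen}(N,r)$.
6. A real is *pseudo-generic over $N$* if it lies in no member of $I^N$.

If $\mathbb Q$ is c.c.c., then $I^{\rm dx}=I^{\rm ex}$: intersect the Borel sets attached to a maximal antichain.

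**Fact 1.3.** Let $N$ be a candidate in which $\mathbb Q$ has a power set.

1. If $\mathbb Q$ is nep and $r\in\mathbb Q^N$, then $\mathrm{Gen}(N,r)$ is Borel, and some extension of $r$ forces $\dot\eta$ into it.
2. If $N\models$ "$\mathbb Q$ is c.c.c.", then every real pseudo-generic over $N$ is generic over $N$.

*Proof.* (1) In $N$, complete the part of $\mathbb Q$ above $r$, and let $\mathbb B$ be the complete subalgebra generated by the values $[\![\dot\eta(n)=k]\!]$. The $N$-generic ultrafilters on $\mathbb B$ form a Borel subset of $2^{\mathbb B}$. Each is induced by a generic filter containing $r$, and each is determined by the real it produces. So $\mathrm{Gen}(N,r)$ is an injective continuous image of a Borel set, hence Borel by the Luzin–Souslin theorem.

The statement that this Borel set contains $\dot\eta[H]$ for every $N$-generic $H\ni r$ is $\Pi^1_1$, so it persists in extensions. Hence any $N$-generic condition above $r$ is as required.

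(2) In $N$, the values $[\![\dot\eta\in A]\!]$ for Borel $A$ form a complete subalgebra, by the c.c.c. Each maximal antichain in it is given by countably many Borel sets whose union has complement in $I$. So for pseudo-generic $x$, the values with $x\in A$ form an $N$-generic ultrafilter. Extend it to a generic $H\subseteq\mathbb Q^N$. Then $\dot\eta[H]=x$. ∎

The next lemma is the usual quotient construction and has nothing to do with definability.

**Lemma 1.4 (Lifting).** Let $N$ be a countable model, $Q,R\in N$ forcing notions, and $\varphi$ a formula with parameters in $N$. Assume that for each $r\in Q$, the forcing $R$ forces over $N$:

> there is $H\subseteq Q$, generic over the ground model, with $r\in H$ and $\varphi(H)$.

*Then* for every $H\subseteq Q$ generic over $N$ there is $g\subseteq R$ generic over $N$ such that $H\in N[g]$ and $N[g]\models\varphi(H)$.

*Proof.* Given an $R$-name $\dot H\in N$ for a generic filter on $Q$, say that $s\in R$ *allows* $r\in Q$ if $s\nVdash r\notin\dot H$. We have:

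$(*)$ If $s\Vdash r\in\dot H$, then for some $r^+\ge r$, the condition $s$ allows every extension of $r^+$.

[Why? Otherwise the conditions not allowed by $s$ are dense above $r$, so $s$ forces $\dot H$ to contain one of them.]

By the assumption and $(*)$, densely many $r^+$ have a name $\dot H$, forced to be generic and to satisfy $\varphi$, for which the trivial condition $s_0$ allows every extension of $r^+$. The given $H$ contains such an $r^+$; fix its name $\dot H$. As $H$ is directed, $s_0$ allows every member of $H$.

List the dense subsets of $R$ in $N$ as $D_0,D_1,\dots$, and suppose that $s_n$ allows every member of $H$. Consider the $r\in Q$ such that

- either $s_n$ does not allow $r$,
- or some $s\in D_n$ above $s_n$ allows every extension of $r$.

By $(*)$ these form a dense set, which lies in $N$. The filter $H$ meets it, necessarily through the second alternative. This gives $s_{n+1}\in D_n$ above $s_n$ which allows every member of $H$.

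The $s_n$ generate a generic $g$. Every member of $\dot H[g]$ is forced into $\dot H$ by some $s_n$, so it is compatible with every member of $H$. Both filters are generic, so $\dot H[g]=H$. ∎

## 2. From Borel sets to all sets

**Hypothesis 2.1.** $\mathrm{ZFC}^{**}$ is a set theory, sufficient for elementary forcing, with cardinals $\chi_1<\chi_2$, where $\chi_1$ is a strong limit. Call a forcing *small* if its size is below $\chi_1$. The theory asserts the following, of the universe and of each small generic extension:

(i) $\mathbb P,\mathbb Q\in\mathcal H(\chi_1)$, and $\mathcal H(\chi_2)$ computes them correctly and meets all demands on a candidate except countability;

(ii) $\mathbb P$ and $\mathbb Q$ are nep;

(iii) $\mathbb P$ is $I$-preserving.

These are assumptions of the theorem in [Sh, §7]. We do not need its explicitness and correctness assumptions on $\mathbb Q$, or its clause (d)(v) on predense sets.

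**Lemma 2.2.** Let $U$ be a small generic extension of a model of $\mathrm{ZFC}^{**}$. Every member of $I^U$ remains in $I$ in small generic extensions of $U$.

*Proof.* Work in $U$. Suppose that a condition $s$ of a small forcing $\mathbb S$ forces $A$ to be positive. Take a countable $Y\prec\mathcal H(\chi_2)$ containing $\mathbb S,s,A$, and a filter $h\ni s$ generic over $Y$. By (i), $Y[h]$ is a candidate in which some $r$ forces $\dot\eta\in A$. A $Y[h]$-generic condition above $r$ really forces $\dot\eta\in A$, since membership in a Borel set is absolute. So $A$ is positive in $U$. ∎

**Theorem 2.3.** Assume that:

(a) $\mathbb P$ is nep;

(b) $N$ is a candidate satisfying $\mathrm{ZFC}^{**}$, and $p\in\mathbb P^N$;

(c) $x$ is generic over $N$.

*Then* there is an $N$-generic $q\ge p$ such that:

1. $q$ forces that $x$ is pseudo-generic over $N[\dot G]$;
2. if $N\models$ "$\mathbb P$ forces that $\mathbb Q$ is c.c.c.", then $q$ forces that $x$ is generic over $N[\dot G]$.

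*Proof.* Part (2) follows from part (1) by 1.3(2). We prove (1).

**Step 1: the collapse.** In $N$, take $\lambda<\chi_1$ with $\mathbb P,\mathbb Q\in\mathcal H(\lambda)$. Take $M\prec\mathcal H(\chi_2)$ of size less than $\chi_1$, containing the parameters and including $\mathcal H(\lambda)$. Then $M$ and $N$ have the same $\mathbb P$ and $\mathbb Q$, and the same dense subsets of them.

Let $\mathcal A\subseteq M$ be the set of nice $\mathbb P^N$-names which are forced, in $N$, to code a member of $I$. For every generic $G_0$, each member of $I^{N[G_0]}$ has a name in $\mathcal A$.

Let $R$ be the Levy collapse of $|M|$ to $\aleph_0$, and let $\varphi(H)$ say:

> some $M$-generic condition of $\mathbb P$ above $p$ forces that $\dot\eta[H]\notin\dot A[\dot G\cap\mathbb P^M]$ for all $\dot A\in\mathcal A$.

**Step 2: densely many good reals.** We check the assumption of 1.4 for $\mathbb Q^N$, $R$ and $\varphi$. Let $r\in\mathbb Q^N$, and let $W$ be any $R$-extension of $N$. In $W$, the set $\mathcal A$ is countable and $M$ is a candidate. By (ii) and 1.3(1), $W$ has an $M$-generic $q_0\ge p$, and $B=\mathrm{Gen}(M,r)$ is a positive Borel set of $W$.

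Let $G\subseteq\mathbb P^W$ be generic over $W$ with $q_0\in G$. Then $G_0=G\cap\mathbb P^M$ is generic over $M$, hence over $N$. The model $W[G]$ is a small generic extension of $N$, hence of $N[G_0]$. So by 2.2,
$$Z=\bigcup_{\dot A\in\mathcal A}\dot A[G_0]$$
is, in $W[G]$, a countable union of members of $I$. By (iii) in $W$, some real of $B^W$ lies outside $Z$. This real is $\dot\eta[H]$ for some $M$-generic $H\in W$ containing $r$. A condition in $G$ above $q_0$ forces that it lies outside $Z$. Thus $W\models\varphi(H)$.

**Step 3: the given real.** Write $x=\dot\eta[H]$ with $H$ generic over $N$. By 1.4 there is an $R$-extension $W$ of $N$ with $H\in W$ and $W\models\varphi(H)$. Let $q_1\in\mathbb P^W$ witness this. Since $W$ is a candidate, there is a $W$-generic $q\ge q_1$ in $V$.

If $G\ni q$ is generic over $V$, then $G\cap\mathbb P^W$ is generic over $W$ and contains $q_1$. Hence $G\cap\mathbb P^N$ is generic over $M$, and so over $N$. Also $x$ avoids $\dot A[G\cap\mathbb P^N]$ for every $\dot A\in\mathcal A$. This is (1). ∎

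Part (2) is clause $(\beta)$ of [Sh]. Its hypothesis holds whenever $\mathbb Q$ is c.c.c. in all candidates, which is part of the definition of c.c.c.-nep in [Sh, §6]. Clauses $(\alpha)$ and $(\alpha)^+$ come next.

**Conclusion 2.4.** Let $\mathbb P$ and $\mathbb Q$ be nep. Assume that $\mathrm{ZFC}^{**}$ is *normal*: for large $\chi$, every countable $N\prec\mathcal H(\chi)$ containing the parameters is a candidate satisfying it. If $X\notin I^{\rm dx}$, then
$$\Vdash_{\mathbb P}X\notin I^{\rm ex}.$$
If $\mathbb P$ forces that $\mathbb Q$ is c.c.c., then also $\Vdash_{\mathbb P}X\notin I^{\rm dx}$.

*Proof.* Choose $r$ such that no extension of $r$ forces $\dot\eta$ out of a Borel superset of $X$. Suppose that $p\Vdash X\subseteq\dot A\in I$, and take a countable $N\prec\mathcal H(\chi)$ containing $r,p,\dot A$ and the parameters.

By 1.3(1) and the choice of $r$, there is $x\in X\cap\mathrm{Gen}(N,r)$. Let $q\ge p$ be given by 2.3. By elementarity, $q$ forces that $\dot A$ is a member of $I^{N[\dot G]}$. So $q\Vdash x\notin\dot A$, a contradiction. For the last assertion, $I^{\rm dx}=I^{\rm ex}$ in the extension. ∎

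**Remark 2.5.** For the null and meagre ideals, (iii) just says that $(2^\omega)^V$ stays positive. Indeed, the finite modifications of a positive Borel set cover $2^\omega$ up to a member of the ideal. So if the old part of that set became small, all of $(2^\omega)^V$ would.

**Discussion 2.6.** In Case 2 of the proof in [Sh, §7], $I$-preservation is taken to give, in the collapse, a condition which keeps some real of $\mathrm{Gen}(M,r)$ *generic* over $M[\dot G]$. This is justified when the non-generic reals form a set in $I$, as they do in the c.c.c. case. In general they do not: for Sacks forcing, $I$ consists of the countable sets. I do not see how to obtain the step from clause (d)(v).

If that step is granted, it replaces our Step 2, with $\varphi$ changed accordingly, and Step 3 gives $(\beta)$. Then $(\alpha)^+$ follows as in 2.4: a filter generic over $N[G]$ and producing $x\in X$ cannot meet a dense set witnessing $X\in I^{\rm dx}$.

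## 3. Who commutes with Cohen

In this section $\mathbb Q$ is *Souslin c.c.c.*: it is a c.c.c. forcing on a set of reals whose domain, order and incompatibility relation are analytic. The name $\dot\eta$ is any name for a real, given by countably many countable antichains.

**Definition 3.1.** For $r\in\mathbb Q$, let $I_r$ be the ideal of Borel sets $A$ with $r\Vdash\dot\eta\notin A$. We call $\dot\eta$ *nowhere Cohen* if no algebra $\mathrm{Borel}/I_r$ has a countable dense subset.

This is "nowhere essentially Cohen" in [Sh].

**Fact 3.2** (Judah and Shelah [JS, 3.14]). The definition of a Souslin c.c.c. forcing defines a c.c.c. forcing in every generic extension.

We also use the following observation. Let $K\subseteq V'$ be a transitive model in which $\mathbb Q$ is c.c.c., and let $G\subseteq\mathbb Q^{V'}$ be generic over $V'$. Then $G\cap K$ is generic over $K$. Indeed, incompatibility is absolute, the maximal antichains of $K$ are countable in $K$, and maximality of a countable antichain is $\Pi^1_1$.

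**Lemma 3.3.** Let $\dot\eta$ be nowhere Cohen. Let $\mathbb A$ consist of the positive members of a countable algebra of Borel sets containing the basic open sets, with subsets being stronger. *Then* every $r\in\mathbb Q$ has an extension which forces $\dot\eta\notin\bigcup D$ for some dense $D\subseteq\mathbb A$.

*Proof.* Otherwise some $r$ forces $\dot\eta\in\bigcup D$ for every dense $D$. For Borel $C$, put
$$D_C=\{A\in\mathbb A: A\setminus C\in I_r\ \text{ or }\ A\cap C\in I_r\}.$$
We show by induction on $C$ that $D_C$ is dense. Basic open sets and complements are immediate.

Let $C=\bigcup_nC_n$ and $A\in\mathbb A$. If some $A'\subseteq A$ in $\mathbb A$ has $A'\setminus C_n\in I_r$ for some $n$, then $A'\in D_C$. If not, then $A\cap A'\cap C_n\in I_r$ for all $n$ and all $A'\in D_{C_n}$. Since $r\Vdash\dot\eta\in\bigcup D_{C_n}$, we get $A\cap C_n\in I_r$ for all $n$. So $A\in D_C$.

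Now let $C\notin I_r$. As $r\Vdash\dot\eta\in\bigcup D_C$, some $A\in D_C$ has $A\cap C\notin I_r$, and then $A\setminus C\in I_r$. Thus $\mathbb A\setminus I_r$ is dense in $\mathrm{Borel}/I_r$, a contradiction. ∎

**Theorem 3.4.** Assume that:

(a) $\mathbb Q$ is Souslin c.c.c. and $\dot\eta$ is nowhere Cohen;

(b) $V'$ is $V$ or a generic extension of $V$;

(c) $G\subseteq\mathbb Q^{V'}$ is generic over $V'$, and $y=\dot\eta[G]$.

*Then* one meagre set coded in $V[y]$ contains all the reals of $V'$.

*Proof.* In $V$, let $M$ be the transitive collapse of a countable elementary submodel of a large $\mathcal H(\chi)$ containing $\dot\eta$ and the code of $\mathbb Q$. Let $\mathbb A\in M$ be its poset of positive Borel sets. By elementarity we may identify $\mathbb A$ with the positive Borel sets of $V$ coded in $M$.

In $M$, choose for each $A\in\mathbb A$ an enumerated countable antichain $a_A$, maximal among conditions forcing $\dot\eta\in A$. By 3.3:

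$(\circledast)$ For every $r\in\mathbb Q$ there are $p\ge r$ and a dense $D\subseteq\mathbb A$ such that $p$ is incompatible with every member of $\bigcup_{A\in D}a_A$.

Given any enumeration of $\mathbb A$, this is a $\Pi^1_2$ sentence about a real coding $\mathbb Q$, the order of $\mathbb A$ and the antichains. So it holds in $V'$ too.

Put $F=\{A\in\mathbb A:y\in A\}$. This filter is generic over $M$. Indeed, $G\cap M$ is generic over $M$, and by the c.c.c. every dense subset of $\mathbb A$ in $M$ has a countable part whose union is forced to contain $\dot\eta$. We claim:

$(\boxtimes)$ No $h\in\mathbb A^\omega\cap V'$ is generic over $M[F]$ for the collapse $\mathbb A^{<\omega}$.

Suppose that $h$ is. Then $M[h]$ is a transitive model which contains an enumeration of $\mathbb A$, so $(\circledast)$ holds in $M[h]$. By 3.2, applied in $M$, the forcing $\mathbb Q$ is c.c.c. in $M[h]$. Hence $G\cap M[h]$ is generic over $M[h]$.

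Therefore $G$ contains some $p$ as in $(\circledast)$, with its dense set $D$ in $M[h]$. For $A\in D$, the filter $G$ misses $a_A$, so $y\notin A$. Thus $F\cap D=\emptyset$. But $F$ is generic over $M[h]$ by the product lemma. This contradiction proves $(\boxtimes)$.

Finally, $M[F]$ is countable in $V[y]$. So the points of $\mathbb A^\omega$ which are not generic over it form a meagre set coded in $V[y]$. A bijection in $V$ between $\mathbb A$ and $\omega$ identifies $\mathbb A^\omega$ with the Baire space. ∎

**Conclusion 3.5.** Let $\mathbb Q$ be Souslin c.c.c. and $\dot\eta$ nowhere Cohen.

1. $\mathbb Q$ makes the old reals meagre, already in $V[\dot\eta]$.
2. $(\mathbb Q,\dot\eta)$ does not commute with Cohen forcing above any condition. In fact, if $c$ is Cohen over $V$ and $y$ is $(\mathbb Q,\dot\eta)$-generic over $V[c]$, then $c$ is never Cohen over $V[y]$.

*Proof.* Apply 3.4 with $V'=V$ and with $V'=V[c]$. ∎

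The part of $\mathbb Q$ above a condition is again Souslin c.c.c. So if $\dot\eta$ is nowhere Cohen only above some $r$, both conclusions hold above $r$.

## 4. An open problem

**Problem 4.1.** In 2.3(2) and in the last assertion of 2.4, can the chain condition be replaced by the assumption that $\mathbb P$ preserves predense subsets of $\mathbb Q$? This is the case of the formal statement in [Sh, §7] discussed in 2.6.
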